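\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand\X{\mathbb{X}}
\newcommand\R{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\E{\mathbb{E}}
\newcommand\e{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\newcommand\Dgm[1]{\mathrm{Dgm}(#1)}
\newcommand\Supp[1]{\mathrm{Supp}(#1)}
\newcommand\dbl{d_B^{\mathrm{log}}}
\newcommand\dm{d_{\mu,m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Persistent Homology for Measures without the Curse of Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The persistence diagram of the distance to a measure describes the topology of data in a way that tolerates outliers.
In general metric spaces, the known schemes for sampling or accurately sparsifying such robust descriptors have a cost that is exponential in the doubling dimension.

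We attach to every metric measure space a Rips-type filtration whose vertices are its pieces of mass $m$.
Its diagram equals that of the distance to the measure in Euclidean space, and is within a factor $\sqrt2$ of it in any normed space.
We prove that in \emph{every} metric space, $\tilde O(1/(m\e^2))$ random points determine the persistent homology of this filtration, in all degrees and at all scales, up to a factor $1+\e$ in the scale and in the mass.
Neither the dimension nor the diameter enters the bound.
The number of samples is optimal up to logarithms, and the factor $\sqrt2$ cannot be lowered by any estimator.
We also obtain an algorithm whose running time is independent of the size and the dimension of the data.

\section{Introduction}

The distance to a measure of Chazal, Cohen-Steiner and M\'erigot~\cite{CCM} replaces the distance to the nearest data point by an average over the nearest fraction $m$ of the data.
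Buchet, Chazal, Oudot and Sheehy~\cite{BCOS} set out to make its persistence diagram both meaningful and affordable in general metric spaces.
Their weighted Rips filtration approximates this diagram within a factor $2\sqrt5$ when the ambient space is triangulable and has the good cover property.
Its sparsification has linear size, with a constant that is exponential in the doubling dimension of the data, outliers included.

Much has been added since, but the dependence on the dimension has remained.
The multicover and subdivision-Rips bifiltrations are robust in a strong sense~\cite{BL} and have small $(1+\e)$-approximations in doubling spaces~\cite{LM,Alonso}.
Kolbe and Mayr~\cite{KM} approximate them additively from a sample of constant size, where the constant depends on the doubling dimension and the diameter.
The statistical theory of the distance to a measure~\cite{CFL,CMM} is set in $\R^d$.

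For the filtrations in use, there are real obstructions.
McCabe~\cite{McCabe} shows that approximating the Rips or the subdivision-Rips filtration of a general metric space within a factor below $\sqrt2$ can require exponential size.
Sampling does not help either.
Put $N$ points at mutual distance $1$, except for a perfect matching at distance $2$.
Over a fixed ratio of scales, the weighted Rips complex is a sphere.
Yet a sample of $o(\sqrt N)$ points is unlikely to contain a matched pair, so it cannot reveal the sphere.
This raises the question of whether robust persistent homology can be learned accurately from a bounded amount of data with no assumption on the geometry.
We show that it can, once the distance to a measure is carried over to metric spaces in a different way.

\paragraph{Contributions:}
\begin{enumerate}
\item \textbf{A sampling theorem for arbitrary metric measure spaces.}
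The averaged Rips filtration, defined below, is recovered at all masses $m\ge m_0$, up to a factor $1+\e$ in scale and mass, from the distances between $\tilde O(1/(m_0\e^2))$ random points (Theorem~\ref{thm:main}).
This is our main result.
\item \textbf{An exact, intrinsic description of the diagram of the distance to a measure.}
The averaged Rips filtration needs no ambient space and is Gromov--Wasserstein stable.
It has the same persistent homology as the distance to the measure in Hilbert spaces, and the same up to a factor $\sqrt2$ in normed spaces (Theorem~\ref{thm:dtm}).
\item \textbf{An algorithm whose cost depends only on $m$ and $\e$.}
In each fixed degree the running time is $\exp(O(\e^{-2}\log^2\frac1{m\e}))$ (Section~\ref{sec:algo}).
\item \textbf{Lower bounds.}
We show that $\Omega(1/(m_0\e^2))$ samples are necessary, that no dimension-free sample estimates the distance-to-measure diagram in normed spaces within a factor below $\sqrt2$, and that quasi-polynomial time is unavoidable under the Exponential Time Hypothesis (Section~\ref{sec:tight}).
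\end{enumerate}

\paragraph{Overview of the paper}

Let $\mu$ be a probability measure on a metric space $(\X,d)$ and let $m\in\,]0,1]$.
We write $K_m(\mu)$ for the convex set of probability measures $\nu$ with $m\nu\le\mu$.
These are the submeasures of mass $m$, normalized.
The \emph{average distance} between two probability measures is
\[
D(\nu,\xi)=\Big(\frac12\iint d(x,y)^2\,d\nu(x)\,d\xi(y)\Big)^{1/2}.
\]

\begin{definition}
For a set $A$ of probability measures and $\alpha>0$, let $R_\alpha(A)$ be the simplicial complex of finite sets $\sigma\subseteq A$ such that $D(\nu,\xi)<\alpha$ for all $\nu,\xi\in\sigma$, including $\nu=\xi$.
The \emph{averaged Rips filtration} of $\mu$ is $R_\alpha(\mu,m)=R_\alpha(K_m(\mu))$.
\end{definition}

The complex grows as $\alpha$ increases and as $m$ decreases.
We write $\HH(\mu)$ for the two-parameter module $\{H_*(R_\alpha(\mu,m))\}$, and $\Dgm{\mu,m}$ for the persistence diagram at a fixed $m$.

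Section~\ref{sec:stab} proves stability and Section~\ref{sec:dtm} makes the link with the distance to a measure.
The vertex sets and the function $D(\nu,\nu)$ are both known.
The sets $K_m(\mu)$ appear in the transport formula for the distance to a measure~\cite{CCM,BCOS}.
Up to a constant, $D(\nu,\nu)$ is the $2$-diameter, by which Adams, M\'emoli, Moy and Wang~\cite{AMMW} filter the space of \emph{all} probability measures on $\X$.
It is the constraint $m\nu\le\mu$ that makes the filtration robust and learnable.

The sampling theorem is proved in Section~\ref{sec:sampling}.
It cannot be deduced from Wasserstein stability, because an empirical measure may converge arbitrarily slowly in that distance.
We show instead that each piece of $\mu$ can be replaced by a piece of the sample that is not much farther, on average, from any other piece, and conversely.

The closest precedents concern dense graphs.
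The value of a dense maximum cut can be estimated from a bounded sample~\cite{AFKK}, and the optimal sample size was found recently~\cite{BK,BW,He}.
He's analysis~\cite{He} compares convex sets attached to the population and to the sample, as ours does.
These results estimate one optimal value, with additive error.
We need the homology of every sublevel set, with relative error, for unbounded distances, and with a sample size nearly linear in $1/m$.
Convergence in cut distance~\cite{BCLSV} is a possible route to an additive statement for bounded spaces, but it needs exponentially many samples.
The distributions of barcodes of small subsamples studied in~\cite{BGMP} are a different robust invariant, which is not designed to reproduce the distance to a measure.

Among our tools, we borrow Maurey's empirical method~\cite{Pisier}, the median of means, and the ghost sample argument from learning theory.
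The enumeration of short tuples in Section~\ref{sec:algo} follows an idea of Lipton, Markakis and Mehta~\cite{LMM}.

\section{Background}

Throughout, $\X$ is a separable metric space.
Unless stated otherwise, a measure is a Borel probability measure with finite second moment.
No bound on this moment is ever used.
Homology is taken in all degrees, over a field.
The letter $C$, with or without index, denotes an absolute constant.
Given $0<\e\le\frac12$, we always write
\[
\kappa=\frac1{1-\e}.
\]

\paragraph{Average distances\\}
Put $g_\xi(x)=\int d(x,y)^2\,d\xi(y)$, so that $2D(\nu,\xi)^2=\int g_\xi\,d\nu$.
The function $D^2$ is symmetric and affine in each argument.
By Minkowski's inequality, $D$ satisfies the triangle inequality.

For an integrable function $g\ge0$, the mean of its lowest values is
\begin{equation}\label{eq:L}
L_m(\mu,g)=\min_{\nu\in K_m(\mu)}\int g\,d\nu=\frac1m\int_0^\infty\big(m-\mu(g\le r)\big)_+\,dr .
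\end{equation}
Indeed, $\int g\,d\nu=\int_0^\infty(1-\nu(g\le r))\,dr$ and $\nu(g\le r)\le\min(1,\mu(g\le r)/m)$, with equality for a measure that takes the lowest values of $g$ first.
The \emph{distance to the measure} $\mu$ is given by $\dm(x)^2=\min_{\nu\in K_m(\mu)}g_\nu(x)$; see~\cite[Section 3.1]{BCOS}.

\paragraph{Interleavings\\}
A persistence module is \emph{q-tame} if its maps between distinct scales have finite rank.
Such a module has a diagram, and $\eta$-interleaved q-tame modules have diagrams at bottleneck distance $d_B\le\eta$~\cite{CSGO}.
We write $\dbl$ for the bottleneck distance after taking logarithms of both coordinates.

Two modules $U,V$ indexed by scale and mass are \emph{$\kappa$-interleaved above $m_0$} if, for all $\alpha>0$ and $m\in[m_0,1]$, there are linear maps
\[
U_{\alpha,m}\to V_{\kappa\alpha,m/\kappa}\qquad\text{and}\qquad V_{\alpha,m}\to U_{\kappa\alpha,m/\kappa}
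\]
that commute with the structure maps, and whose two compositions are structure maps whenever they are defined.

Simplicial maps $f,f'$ are \emph{contiguous} if $f(\sigma)\cup f'(\sigma)$ is a simplex for every simplex $\sigma$.
They then agree in homology.

\paragraph{Three classical inequalities\\}
\emph{Minimax}~\cite{Fan}.
Let $A$ be a compact convex subset of a Hausdorff topological vector space and let $T$ be a convex set.
If $\Gamma:A\times T\to\R$ is affine in each variable and continuous in the first, then $\min_A\sup_T\Gamma=\sup_T\min_A\Gamma$.

\emph{Bounded differences}~\cite{McD}.
If $Y$ is a function of $p$ independent variables, and changing one of them changes $Y$ by at most $b$, then $\Pr(|Y-\E Y|\ge u)\le2\exp(-2u^2/(pb^2))$.

\emph{Chaining}~\cite[Theorem 8.1.6]{Ver}.
Let $(Y_v)$ be a random process on a finite metric space of diameter at most $1$, with distance $\rho$ and covering numbers $N(\eta)$.
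Suppose that $\Pr(|Y_v-Y_w|\ge u)\le2\exp(-u^2/(b\,\rho(v,w))^2)$ for all $v\ne w$ and $u>0$.
Then, for every $u>0$, with probability at least $1-2e^{-u^2}$,
\[
\max_{v,w}|Y_v-Y_w|\le Cb\Big(\int_0^1\sqrt{\ln N(\eta)}\,d\eta+u\Big).
\]

\section{Stability of the Averaged Rips Filtration}\label{sec:stab}

\subsection{Substitutes}

Most of our interleavings come from the following one-sided notion.

\begin{definition}
Let $T$ be a set of measures and let $c\ge1$.
A measure $\nu'$ is a \emph{$c$-substitute} for $\nu$ on $T$ if $D(\nu',\xi)\le c\,D(\nu,\xi)$ for all $\xi\in T$.
\end{definition}

\begin{lemma}\label{lem:subst}
\begin{enumerate}
\item[(i)] Let $A,A'\subseteq T$.
If every measure in each of these sets has a $c$-substitute on $T$ in the other, then the homology modules of $R(A)$ and $R(A')$ are $\ln(c^2)$-interleaved on the logarithmic scale.
\item[(ii)] Let $(A_m)$ and $(A'_m)$ be families of sets that grow as $m$ decreases, with $A_{m_0/2}\cup A'_{m_0/2}\subseteq T$.
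Suppose that for all $m\in[m_0,1]$, every measure of $A_m$ has a $\sqrt\kappa$-substitute on $T$ in $A'_{m/\kappa}$, and the same with $A$ and $A'$ exchanged.
Then $\{H_*(R_\alpha(A_m))\}$ and $\{H_*(R_\alpha(A'_m))\}$ are $\kappa$-interleaved above $m_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f,f':A\to A'$ be maps between subsets of $T$ that send every measure to a $c$-substitute.
For $u,u'\in\{f,f'\}$ and $\nu,\xi\in A$,
\[
D(u(\nu),u'(\xi))\le c\,D(\nu,u'(\xi))\le c^2D(\nu,\xi).
\]
So $f$ and $f'$ are contiguous simplicial maps $R_\alpha(A)\to R_{c^2\alpha}(A')$.
In particular, the induced homomorphism does not depend on the choice of substitutes, which gives commutation with the structure maps.
The composition of a map in each direction produces $c^2$-substitutes, and so does an inclusion.
These two maps therefore agree in homology at scale $c^4\alpha$.
This proves (i), and (ii) is the case $c=\sqrt\kappa$ applied at each mass.
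\end{proof}

\subsection{Perturbations and outliers}

For measures $\mu$ on $(\X,d)$ and $\mu'$ on $(\X',d')$, let
\[
\mathrm{GW}(\mu,\mu')=\inf_\pi\norm{d(x,y)-d'(x',y')}_{L_2(\pi\otimes\pi)},
\]
where $\pi$ ranges over the couplings of $\mu$ and $\mu'$.
Up to a factor $2$, this is M\'emoli's Gromov--Wasserstein distance~\cite{Mem}.

\begin{proposition}\label{prop:stab}
For each $m$, the filtration $\{R_\alpha(\mu,m)\}_\alpha$ is q-tame, and
\[
d_B(\Dgm{\mu,m},\Dgm{\mu',m})\le\frac{\mathrm{GW}(\mu,\mu')}{\sqrt2\,m}.
\]
If $\X=\X'$, this distance is also at most $\sqrt{2/m}\;W_2(\mu,\mu')$.
If moreover $(\mu-\mu')_+$ has mass at most $\e m_0$, then $\HH(\mu)$ and $\HH(\mu')$ are $\kappa$-interleaved above $m_0$.
\end{proposition}

\begin{proof}
Fix a coupling $\pi$.
Relate $\nu$ to $\nu'$ if they are the two marginals of some $\gamma\in K_m(\pi)$.
This is a correspondence between $K_m(\mu)$ and $K_m(\mu')$: if $\nu=f\mu$, take $\gamma=f(x)\pi$, and symmetrically.
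For two related pairs coming from $\gamma_1$ and $\gamma_2$,
\[
|D(\nu_1,\nu_2)-D(\nu_1',\nu_2')|\le\tfrac1{\sqrt2}\norm{d-d'}_{L_2(\gamma_1\otimes\gamma_2)}\le\tfrac1{\sqrt2\,m}\norm{d-d'}_{L_2(\pi\otimes\pi)}.
\]
If $\X=\X'$, then $|d(x,y)-d(x',y')|\le d(x,x')+d(y,y')$, so the middle term is at most $\sqrt{2/m}\,\norm{d}_{L_2(\pi)}$.

A correspondence that distorts $D$ by at most $\eta$ gives an $\eta$-interleaving, as in~\cite{CSO}.
Indeed, choose maps $\phi,\psi$ in the two directions inside it.
They increase $D$ by at most $\eta$, and $D(\psi\phi(\nu),\xi)\le D(\phi(\nu),\phi(\xi))+\eta\le D(\nu,\xi)+2\eta$.
So $\psi\phi$ is contiguous to the inclusion, and likewise $\phi\psi$.

Now $\mu$ is a $W_2$-limit of finitely supported measures.
For such a measure, $K_m$ is a compact polytope on which $D$ is uniformly continuous.
Hence $K_m(\mu)$ has correspondences of arbitrarily small distortion with finite sets.
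Each structure map between distinct scales thus factors through the homology of a finite complex.
This proves q-tameness and the two bounds.

For the last claim, let $m\ge m_0$ and $\nu\in K_m(\mu)$.
The measure $\min(m\nu,\mu')$ has mass at least $m-\e m_0\ge m/\kappa$.
Its normalization $\nu'$ lies in $K_{m/\kappa}(\mu')$ and satisfies $\nu'\le\kappa\nu$.
So it is a $\sqrt\kappa$-substitute for $\nu$ on all measures.
The roles of $\mu$ and $\mu'$ are symmetric, and Lemma~\ref{lem:subst} applies.
\end{proof}

\section{Recovering the Distance to a Measure}\label{sec:dtm}

In this section $\X$ is a separable normed space, and $U_\alpha(\mu,m)=\{x\in\X\mid\dm(x)<\alpha\}$.

\begin{theorem}\label{thm:dtm}
There are homomorphisms
\[
H_*(R_\alpha(\mu,m))\to H_*(U_{\sqrt2\alpha}(\mu,m))\quad\text{and}\quad H_*(U_\alpha(\mu,m))\to H_*(R_{\sqrt2\alpha}(\mu,m)),
\]
natural in $\alpha$ and $m$, whose compositions are induced by inclusions.
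If $\X$ is a Hilbert space, then $H_*(R_\alpha(\mu,m))\cong H_*(U_\alpha(\mu,m))$, naturally in $\alpha$ and $m$.
In particular, in Euclidean space,
\[
\Dgm{\mu,m}=\Dgm{\dm}.
\]
\end{theorem}

We compare both sides with subsets of $K=K_m(\mu)$, using partitions of unity in the spirit of~\cite{AMMW}.
Give $K$ the topology of the norm $\int(1+\norm y^2)\,d|\nu|(y)$ on signed measures.
Then $D^2$ is the restriction of a bounded bilinear form, and $(x,\nu)\mapsto g_\nu(x)$ is continuous.
Let
\[
V_\alpha=\{\nu\in K\mid D(\nu,\nu)<\alpha\},\qquad V'_\alpha=\{\nu\in K\mid\inf_{x\in\X}g_\nu(x)<\alpha^2\}.
\]

\begin{lemma}\label{lem:mix}
The map $\phi:|R_\alpha(\mu,m)|\to V_\alpha$ that sends a formal convex combination of measures to their mixture induces an isomorphism in homology.
\end{lemma}

\begin{proof}
Since $D^2$ is affine in each argument, any two measures in the convex hull of a simplex have average distance less than $\alpha$.
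So $\phi$ is well defined.
Fix a finite subcomplex $F$.
By continuity and compactness, there is $\rho>0$ with the following property: for every $\sigma\in F$, any two measures of $K$ within norm distance $\rho$ of the convex hull of $\sigma$ have average distance less than $\alpha$.
For each $\nu\in V_\alpha$, choose $0<\rho_\nu\le\rho$ so that the same holds for any two measures of $K$ within $2\rho_\nu$ of $\nu$.

Let $(\chi_\nu)$ be a locally finite partition of unity on $V_\alpha$ subordinate to the balls of centers $\nu$ and radii $\rho_\nu$.
For $\xi\in V_\alpha$, put $\tau_\xi=\{\nu\mid\chi_\nu(\xi)>0\}$.
If $\nu_0\in\tau_\xi$ has the largest radius, then all of $\tau_\xi\cup\{\xi\}$ lies within $2\rho_{\nu_0}$ of $\nu_0$, so this set is a simplex.
Hence $\psi(\xi)=\sum_\nu\chi_\nu(\xi)[\nu]$ defines a continuous map $V_\alpha\to|R_\alpha(\mu,m)|$, and $\phi\psi$ is homotopic to the identity along segments.
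Thus $\phi_*$ is surjective.

If $p$ is a point of a simplex $\sigma\in F$, then $\sigma\cup\tau_{\phi(p)}$ is a simplex by the choice of $\rho$.
So the restriction of $\psi\phi$ to $F$ is homotopic to the inclusion.
Every cycle lies in some finite subcomplex $F$, so $\phi_*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dtm}]
The set $E_\alpha=\{(x,\nu)\in\X\times K\mid g_\nu(x)<\alpha^2\}$ is open, and it projects onto $U_\alpha(\mu,m)$ and onto $V'_\alpha$.
Both projections have convex fibers, because $g_\nu(x)$ is affine in $\nu$ and convex in $x$.
By openness they have locally constant sections.
A partition of unity glues these into a global section, onto which $E_\alpha$ retracts along segments in the fibers.
So both projections are homotopy equivalences.
They commute with the inclusions in $\alpha$ and $m$, and so does the map of Lemma~\ref{lem:mix}.

It remains to compare $V$ and $V'$.
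We have $\inf_xg_\nu(x)\le\int g_\nu\,d\nu=2D(\nu,\nu)^2$.
For every $x$ we also have $D(\nu,\nu)^2\le4D(\nu,\delta_x)^2=2g_\nu(x)$.
Therefore $V_\alpha\subseteq V'_{\sqrt2\alpha}$ and $V'_\alpha\subseteq V_{\sqrt2\alpha}$.
In a Hilbert space, $\inf_xg_\nu(x)$ and $D(\nu,\nu)^2$ both equal the variance of $\nu$, so $V_\alpha=V'_\alpha$.
Open and closed sublevel sets give the same diagram.
\end{proof}

The filtration is also comparable with the weighted Rips filtration of~\cite{BCOS}, with no hypothesis on the metric.
For a finite metric space $P$ with empirical measure $\mu_P$, put $w_p=d_{\mu_P,m}(p)$.
That filtration is the clique complex on $\{p\mid w_p<\alpha\}$ with an edge $pq$ when $d(p,q)<\sqrt{\alpha^2-w_p^2}+\sqrt{\alpha^2-w_q^2}$.

\begin{corollary}
The diagram of the weighted Rips filtration of $P$ is within $\ln\sqrt{10}$ of $\Dgm{\mu_P,m}$ for $\dbl$.
\end{corollary}

\begin{proof}
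Embed $P$ isometrically in $\ell_\infty^{|P|}$ and let $f(x)=\min_p(w_p^2+\norm{x-p}^2)^{1/2}$.
By~\cite[Section 4]{BCOS}, $d_{\mu_P,m}/\sqrt2\le f\le\sqrt5\,d_{\mu_P,m}$.
The open sublevel sets of $f$ are unions of open cubes.
Cubes that meet pairwise have a common point, so the nerve is the weighted Rips complex.
The Persistent Nerve Lemma~\cite{CO} and Theorem~\ref{thm:dtm} give the bound.
\end{proof}

\section{Learning the Filtration from a Sample}\label{sec:sampling}

Let $x_1,\dots,x_n$ be independent points with law $\mu$, and let $\mu_n=\frac1n\sum_i\delta_{x_i}$.
The module $\HH(\mu_n)$ depends only on the distances between these points.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ with the following property.
Let $\mu$ be a measure on any separable metric space, let $m_0\in\,]0,1]$ and let $\e,\beta\in\,]0,\frac12]$.
If
\begin{equation}\label{eq:n}
n\ge\frac{C_0}{m_0\,\e^2}\Big(\ln^4n+\ln\frac1\beta\Big),
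\end{equation}
then, with probability at least $1-\beta$, the modules $\HH(\mu)$ and $\HH(\mu_n)$ are $\frac1{1-\e}$-interleaved above $m_0$.
\end{theorem}

By Proposition~\ref{prop:stab}, an adversary may then replace $\e m_0n$ of the points by arbitrary ones, and the modules remain $\kappa^2$-interleaved above $\kappa m_0$.
By Theorem~\ref{thm:dtm}, the same sample recovers the persistent homology of the distance to $\mu$, with a factor $\kappa$ in mass.
The factor in scale is $\kappa$ in Hilbert spaces and $\sqrt2\,\kappa$ in normed spaces.

To prove the theorem, we look for substitutes on the convex set
\[
T=\Big\{\xi\ \Big|\ \xi\le\frac2{m_0}(\mu+\mu_n)\Big\},
\]
which contains $K_{m_0/2}(\mu)$ and $K_{m_0/2}(\mu_n)$.
By minimax, this reduces to comparing $L_m(\mu,g_\xi)$ with $L_m(\mu_n,g_\xi)$ for all $\xi\in T$.
These functions are unbounded, and $T$ depends on the sample.
We therefore work with the truncations
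\[
v_{\xi,t}=\min(g_\xi/t,\,1),\qquad t>0,
\]
and with a ghost sample.
Section~\ref{ssec:compress} bounds the metric entropy of the truncations.
Section~\ref{ssec:halving} shows that this bound controls their lowest values on a random half of the points.

\subsection{Describing a measure by a few points}\label{ssec:compress}

Let $Z$ be a family of $N\ge2$ points of $\X$ and let $0<\eta\le1$.
Put $b=\lceil64/\eta^2\rceil$, let $\ell$ be the least odd integer with $\ell\ge8\ln(2N)$, and put $s=b\ell=O(\eta^{-2}\ln N)$.
Given $z_0\in Z$ and $\mathbf y\in\X^s$, cut $\mathbf y$ into $\ell$ blocks of length $b$.
Define $h_{z_0,\mathbf y}(z)$ as the median, over the blocks, of the mean of $d(z,y)^2-d(z_0,y)^2$ over the points $y$ of the block.

\begin{lemma}\label{lem:mom}
Let $\xi$ be a measure and let $z_0$ minimize $g_\xi$ on $Z$.
If $\mathbf y$ has law $\xi^{\otimes s}$, then with probability at least $\frac12$,
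\begin{equation}\label{eq:mom}
\big|g_\xi(z_0)+h_{z_0,\mathbf y}(z)-g_\xi(z)\big|\le\eta\,g_\xi(z)\qquad\text{for all }z\in Z.
\end{equation}
\end{lemma}

\begin{proof}
Write $g=g_\xi$ and fix $z$.
The variable $d(z,y)^2-d(z_0,y)^2$ has mean $g(z)-g(z_0)$, and its absolute value is at most $d(z,z_0)\,(d(z,y)+d(z_0,y))$.
By Minkowski's inequality, $d(z,z_0)\le\sqrt{g(z)}+\sqrt{g(z_0)}$.
So the $L_2(\xi)$-norm of the variable is at most $(\sqrt{g(z)}+\sqrt{g(z_0)})^2\le4g(z)$.
By Chebyshev's inequality, a block mean errs by more than $\eta g(z)$ with probability at most $16/(b\eta^2)\le\frac14$.
By Hoeffding's inequality, the median does so with probability at most $e^{-\ell/8}\le1/(2N)$.
A union bound over $Z$ concludes.
\end{proof}

This is the only place in the proof of Theorem~\ref{thm:main} where the triangle inequality in $\X$ is used.
Subtracting $d(z_0,y)^2$ is what removes any need for higher moments.

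\begin{lemma}\label{lem:entropy}
Let $\bar\mu$ be a measure and let $M\ge2$.
Let $\mathcal V\subseteq[0,1]^Z$ consist of the restrictions to $Z$ of the functions $v_{\xi,t}$ with $\xi\le M\bar\mu$ and $t>0$.
For every $\eta\in\,]0,1]$, the set $\mathcal V$ contains an $\eta$-net for the sup norm of size at most $\exp(C\eta^{-2}\ln N\ln M)$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_J\in\mathcal V$ have pairwise distances greater than $3\eta$, with $v_j=v_{\xi_j,t_j}$.
Fix a minimizer $z_j$ of $g_{\xi_j}$ on $Z$, and let $G_j\subseteq\X^s$ be the set of tuples satisfying~\eqref{eq:mom} for $\xi_j$ and $z_j$.
Since $\xi_j^{\otimes s}\le M^s\bar\mu^{\otimes s}$, Lemma~\ref{lem:mom} gives $\bar\mu^{\otimes s}(G_j)\ge\frac12M^{-s}$.

We claim that each $\mathbf y$ lies in at most $3N^3/\eta^2$ of the sets $G_j$.
If $\mathbf y\in G_j$, then $v_j$ is within $\eta$ of $\min(a+a'h_{z_j,\mathbf y},1)$, where $(a,a')=(g_{\xi_j}(z_j)/t_j,\,1/t_j)$, and the latter function is nonnegative.
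For a given $z_0$, consider in the $(a,a')$-plane the lines $a+a'h_{z_0,\mathbf y}(z)=i\eta$, with $z\in Z$ and integers $1\le i\le1/\eta$.
There are at most $N/\eta$ of them, so their arrangement has at most $3N^2/\eta^2$ faces of all dimensions.
Two indices with the same base point and the same face give approximating functions within $\eta$ of each other.
The corresponding $v_j$ are then within $3\eta$, so the indices coincide.
This proves the claim.

Integrating with respect to $\bar\mu^{\otimes s}$ gives $J\le6M^sN^3/\eta^2$.
A maximal separated family is a $3\eta$-net, and we conclude by replacing $\eta$ with $\eta/3$.
\end{proof}

\subsection{Splitting a point set in two}\label{ssec:halving}

Group $2n$ indices into $n$ pairs.
Independently for each pair, send one index to $S$ and the other to $S'$ by a fair coin.
For $v\in[0,1]^{2n}$, let $\Sigma_k(S,v)$ be the sum of the $k$ smallest values of $v$ on $S$.

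\begin{lemma}\label{lem:halving}
Let $H\ge1$ and let $\mathcal V\subseteq[0,1]^{2n}$ contain, for every $\eta\in\,]0,1]$, an $\eta$-net of size at most $\exp(H/\eta^2)$.
If $k$ is an integer with $C_1H\e^{-2}\ln^2(2/\e)\le k\le n$, then
\[
\Pr\Big(\sup_{v\in\mathcal V}|\Sigma_k(S,v)-\Sigma_k(S',v)|>\frac{\e k}2\Big)\le4\exp(-\e^2k/C_1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be an $(\e/8)$-net of size at most $\exp(64H/\e^2)$.
Since $\Sigma_k(S,\cdot)$ is $k$-Lipschitz for the sup norm, it suffices to bound the difference by $\e k/4$ on $\mathcal N$.

\emph{Truncation.}
Let $\tau(v)$ be the $4k$-th smallest entry of $v$, or $1$ if $4k>2n$, and put $\tilde v=\min(v,\tau(v))$.
Then $\norm{\tilde v-\tilde w}_\infty\le\norm{v-w}_\infty$.
Suppose that $4k\le2n$ and let $I$ index $4k$ smallest entries of $v$.
The number $|I\cap S|$ has mean $2k$ and depends on at most $4k$ coins, each of which changes it by at most $1$.
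So, except with probability $2e^{-k/2}$, both $S$ and $S'$ contain at least $k$ indices of $I$.
In that case, replacing $v$ by $\tilde v$ changes neither $\Sigma_k(S,v)$ nor $\Sigma_k(S',v)$.
For $C_1$ large, this holds for all $v\in\mathcal N$ except with probability $2e^{-k/4}$.
It remains to bound
\[
Y_v=\Sigma_k(S,\tilde v)-\Sigma_k(S',\tilde v).
\]

\emph{Increments.}
Flipping all coins changes the sign of $Y_v$, so $\E Y_v=0$.
A pair whose two entries of $\tilde v$ equal $\tau(v)$ has no effect on $Y_v$.
Hence $Y_v$ depends on at most $4k$ coins; this also holds when $4k>2n$.

Write $S=S_0\cup\{i\}$ with $|S_0|=n-1$.
Let $\tilde v^{(k)}$ be the $k$-th smallest value of $\tilde v$ on $S_0$, or $+\infty$ if $k=n$.
Then
\[
\Sigma_k(S,\tilde v)=\Sigma_{k-1}(S_0,\tilde v)+\min(\tilde v_i,\tilde v^{(k)}).
\]
The first term does not depend on $i$, and the second is $1$-Lipschitz in $v$.
So exchanging $i$ for its partner changes $\Sigma_k(S,\tilde v)-\Sigma_k(S,\tilde w)$ by at most $2\norm{v-w}_\infty$.
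The same is true for $S'$.
Thus $Y_v-Y_w$ depends on at most $8k$ coins, each with effect at most $4\norm{v-w}_\infty$, and
\[
\Pr(|Y_v-Y_w|\ge u)\le2\exp\Big(-\frac{u^2}{64\,k\,\norm{v-w}_\infty^2}\Big).
\]

\emph{Chaining.}
Apply the chaining inequality on $\mathcal N\cup\{0\}$, noting that $Y_0=0$.
The covering numbers of this set satisfy $\ln N(\eta)\le CH/\max(\eta,\e)^2$, so the entropy integral is at most $C\sqrt H\ln(2/\e)$.
With probability at least $1-2e^{-u^2}$, we get
\[
\max_{v\in\mathcal N}|Y_v|\le C_2\sqrt k\,\big(\sqrt H\ln(2/\e)+u\big).
\]
For $u=\e\sqrt k/(8C_2)$ and $C_1$ large, the right-hand side is at most $\e k/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:uniform}
Under~\eqref{eq:n}, with probability at least $1-\beta$,
\begin{equation}\label{eq:uniform}
|L_m(\mu,v_{\xi,t})-L_m(\mu_n,v_{\xi,t})|\le\e\qquad\text{for all }\xi\in T,\ t>0,\ m\in[m_0,1].
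\end{equation}
\end{lemma}

\begin{proof}
The measures of $T$ are the $f\mu+\sum_ia_i\delta_{x_i}$ of total mass $1$ with $0\le f\le2/m_0$ and $0\le a_i\le2/(m_0n)$.
The set of such parameters $(f,a)$ does not depend on the sample and is separable in $L_1(\mu)\times\R^n$.
By dominated convergence, the left-hand side of~\eqref{eq:uniform} is continuous in $(f,a,t,m)$.
We may therefore restrict to countably many parameters, here and for the set $T'$ below.
All events and choices are then measurable.

Let $\mu_n'$ be the empirical measure of an independent sample $x_1',\dots,x_n'$.
We first check that for a fixed function $v$ with values in $[0,1]$,
\begin{equation}\label{eq:fixed}
\E\,|L_m(\mu_n',v)-L_m(\mu,v)|\le1/\sqrt{mn}.
\end{equation}
By~\eqref{eq:L}, it suffices to show that $\E\,|(m-\hat p)_+-(m-p)_+|\le\sqrt{m/n}$ when $n\hat p$ is binomial with parameters $n$ and $p$.
For $p\le m$, this follows from the variance of $\hat p$.
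For $p\ge m$, the expectation is $\E(m-\hat p)_+$, which is nonincreasing in $p$.

Suppose that the first sample violates~\eqref{eq:uniform} at some $v$ and $m$.
By~\eqref{eq:fixed} and Markov's inequality, $|L_m(\mu_n',v)-L_m(\mu,v)|\le\e/2$ with conditional probability at least $\frac12$.
Let $\bar\mu=\frac13(\mu+\mu_n+\mu_n')$ and $T'=\{\xi\mid\xi\le6\bar\mu/m_0\}$, so that $T\subseteq T'$.
Then the probability that~\eqref{eq:uniform} fails is at most twice the probability that
\begin{equation}\label{eq:ghost}
|L_m(\mu_n,v_{\xi,t})-L_m(\mu_n',v_{\xi,t})|>\e/2\qquad\text{for some }\xi\in T',\ t>0,\ m\in[m_0,1].
\end{equation}

Exchanging $x_i$ and $x_i'$ preserves the joint law of the samples and leaves $T'$ unchanged.
So we may fix the $2n$ points and split each pair by a fair coin.
Condition~\eqref{eq:n} implies $1/m_0\le n$ and $2/\e\le n$.
Lemma~\ref{lem:entropy} then gives the hypothesis of Lemma~\ref{lem:halving} with $H=C\ln^2n$.
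For $C_0$ large, that lemma applies to every integer $k$ between $\lfloor m_0n\rfloor$ and $n$.

Finally, $mn\,L_m(\mu_n,v)$ equals $\Sigma_k(S,v)$ when $mn=k$, and is affine in $m$ between consecutive such values.
So~\eqref{eq:ghost} forces $|\Sigma_k(S,v)-\Sigma_k(S',v)|>\e k/2$ for one of these integers $k$.
The probability that~\eqref{eq:uniform} fails is thus at most $8n\exp(-\e^2\lfloor m_0n\rfloor/C_1)$, which is at most $\beta$ for $C_0$ large.
\end{proof}

The next lemma turns this additive estimate into a multiplicative one.
A small loss of mass pays for the error at every scale.

\begin{lemma}\label{lem:exist}
Assume~\eqref{eq:uniform}, and let $(\lambda,\lambda')$ be $(\mu,\mu_n)$ or $(\mu_n,\mu)$.
For all $m\in[m_0,1]$, every $\nu\in K_m(\lambda)$ has a $\sqrt\kappa$-substitute on $T$ in $K_{m/\kappa}(\lambda')$.
\end{lemma}

\begin{proof}
Put $m'=m/\kappa=(1-\e)m$.
Fix $\xi\in T$ and write $g=g_\xi$.
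We claim that
\begin{equation}\label{eq:mult}
L_{m'}(\lambda',g)\le\kappa\,L_m(\lambda,g).
\end{equation}
Let $t=\inf\{r\mid\lambda'(g\le r)\ge m'\}$.
If $t=0$, the left-hand side vanishes.
Otherwise put $v=v_{\xi,t}$.
By~\eqref{eq:L},
\[
tm\,L_m(\lambda',v)=\int_0^t\big(m-\lambda'(g\le r)\big)\,dr=m'L_{m'}(\lambda',g)+\e mt.
\]
Using~\eqref{eq:uniform} and then $tv\le g$, we obtain
\[
m'L_{m'}(\lambda',g)=tm\,\big(L_m(\lambda',v)-\e\big)\le tm\,L_m(\lambda,v)\le m\,L_m(\lambda,g),
\]
which is~\eqref{eq:mult}.

Now let $\Gamma(\nu',\xi)=D(\nu',\xi)^2-\kappa D(\nu,\xi)^2$ on $K_{m'}(\lambda')\times T$.
This function is affine in each variable.
Viewed as a set of densities, $K_{m'}(\lambda')$ is weak-$*$ compact in $L_\infty(\lambda')$.
Since $g_\xi\in L_1(\lambda')$, the function $\Gamma(\cdot,\xi)$ is continuous.
By~\eqref{eq:mult}, $\min_{\nu'}\Gamma(\nu',\xi)\le0$ for each $\xi$.
By minimax, a single $\nu'$ satisfies $\Gamma(\nu',\xi)\le0$ for all $\xi\in T$.
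\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:uniform}, the estimate~\eqref{eq:uniform} holds with probability at least $1-\beta$.
Lemma~\ref{lem:exist} then provides the substitutes required by Lemma~\ref{lem:subst}(ii).
\end{proof}

\subsection{A single mass parameter}

Some shift in the mass is needed in general.
If $\mu$ has an atom of mass exactly $m$, then $\dm$ vanishes there, whereas $d_{\mu_n,m}$ is positive there about half of the time.
The shift can be removed if we accept an additive error, or if $\dm$ does not change abruptly with $m$.

Say that $\mu$ is \emph{$\Lambda$-regular at $m$}, where $\Lambda\ge1$, if $d_{\mu,2m}\le\Lambda\,d_{\mu,m/2}$ on $\Supp\mu$.
This is not a bound on the dimension.
For example, suppose that balls centered on the support have mass between $a_1r^q$ and $a_2r^q$, for radii $r$ up to the diameter.
Then one can take $\Lambda=(4a_2/a_1)^{1/q}$.

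\begin{corollary}\label{cor:fixed}
Let $m\le\frac12$ and $\e\le\frac14$, and assume~\eqref{eq:n} with $m_0=m$.
With probability at least $1-\beta$, the following hold.
\begin{enumerate}
\item[(i)] If $\mu$ is $\Lambda$-regular at $m$, then $\dbl(\Dgm{\mu,m},\Dgm{\mu_n,m})\le74\Lambda^2\e$.
\item[(ii)] If $\X$ has diameter $\Delta$, then the two diagrams, with their coordinates squared, are at bottleneck distance at most $4\Delta^2\e$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $a=m/\kappa$ and $b=\kappa m$.
Then $m/2\le a$, $b-a\le m$, and $\theta=1-a/b\le2\e$.
Given $\nu\in K_a(\mu)$, we construct $\nu^+\in K_b(\mu)$ by adding mass near $\nu$.

Choose $x\in\Supp\mu$ with $g_\nu(x)\le\int g_\nu\,d\nu$, that is, $D(\delta_x,\nu)\le D(\nu,\nu)$.
Choose $\omega\in K_{2m}(\mu)$ with $g_\omega(x)=d_{\mu,2m}(x)^2$.
The positive measure $(2m\omega-a\nu)_+$ is at most $\mu-a\nu$ and has mass at least $m$.
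Its normalization $\rho$ therefore satisfies $\rho\le2\omega$ and $m\rho\le\mu-a\nu$.
It follows that $\nu^+=(1-\theta)\nu+\theta\rho$ lies in $K_b(\mu)$.

Lemma~\ref{lem:exist} now gives maps
\[
K_m(\mu)\subseteq K_a(\mu)\xrightarrow{\ +\ }K_b(\mu)\to K_m(\mu_n),\qquad
K_m(\mu_n)\to K_a(\mu)\xrightarrow{\ +\ }K_b(\mu)\subseteq K_m(\mu).
\]

In case (i), $g_\rho(x)\le2\Lambda^2d_{\mu,m/2}(x)^2\le2\Lambda^2g_\nu(x)$.
For any $\xi$ we have $D(\nu,\nu)\le2D(\nu,\xi)$, so
\[
D(\rho,\xi)\le D(\rho,\delta_x)+D(\delta_x,\nu)+D(\nu,\xi)\le(2\sqrt2\Lambda+3)\,D(\nu,\xi)\le6\Lambda\,D(\nu,\xi).
\]
Hence $D(\nu^+,\xi)^2\le(1+72\Lambda^2\e)D(\nu,\xi)^2$.
Both maps produce $c$-substitutes on $T$ with $c^2=\kappa(1+72\Lambda^2\e)$, and Lemma~\ref{lem:subst}(i) applies.

In case (ii), $D^2\le\Delta^2/2$.
Each of the two steps in either map increases $D(\cdot,\xi)^2$ by at most $\e\Delta^2$, for $\xi\in T$.
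The proof of Lemma~\ref{lem:subst} uses only the symmetry of $D$, so we may apply it to $\exp(D^2)$ with $c=\exp(2\e\Delta^2)$.
\end{proof}

\section{A Finite Filtration}\label{sec:algo}

Even for a finite point set, $K_m$ is infinite.
Lemma~\ref{lem:mom} also tells us which vertices to keep.
Running times below omit a factor polynomial in the bit length of the input numbers.

\begin{theorem}\label{thm:algo}
Let $P$ be a family of $n\ge2$ points in a metric space, let $m\in\,]0,1]$ and let $0<\e\le\frac12$.
In deterministic time $n^{O(\e^{-2}\log n)}$, one can compute a finite set $A\subseteq K_m(\mu_P)$ that contains a $\sqrt\kappa$-substitute for each measure of $K_m(\mu_P)$, on all measures supported in $P$.
Consequently,
\[
\dbl(\Dgm{R(A)},\Dgm{\mu_P,m})\le\ln\kappa .
\]
\end{theorem}

\begin{proof}
Use the notation of Section~\ref{ssec:compress} with $Z=P$ and $\eta=\e/2$.
For each of the $n^{s+1}$ pairs $(z_0,\mathbf y)\in P\times P^s$, solve the linear program
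\[
\text{minimize }a\quad\text{subject to}\quad\nu\in K_m(\mu_P),\qquad(1-\eta)\,g_\nu(z)\le a+h_{z_0,\mathbf y}(z)\ \text{ for all }z\in P.
\]
It is feasible for large $a$, and the constraint at $z_0$ gives $a\ge0$.
Put one optimal $\nu$ in $A$.

Let $\nu_0\in K_m(\mu_P)$.
By Lemma~\ref{lem:mom}, some pair $(z_0,\mathbf y)$ satisfies
\[
(1-\eta)\,g_{\nu_0}\le a_0+h_{z_0,\mathbf y}\le(1+\eta)\,g_{\nu_0}\quad\text{on }P,\qquad\text{where }a_0=g_{\nu_0}(z_0).
\]
Then $(\nu_0,a_0)$ is feasible for the corresponding program, whose optimum $(\nu,a)$ therefore has $a\le a_0$.
So $g_\nu\le\frac{1+\eta}{1-\eta}\,g_{\nu_0}\le\kappa\,g_{\nu_0}$ on $P$.
Integrating against any measure supported in $P$ shows that $\nu$ is a $\sqrt\kappa$-substitute for $\nu_0$.
The last claim is Lemma~\ref{lem:subst}(i).
\end{proof}

The filtration $R(A)$ is a finite clique filtration, so the usual persistence algorithm applies.
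Homology up to degree $j$ involves at most $|A|^{j+2}$ simplices.

\begin{corollary}
Suppose that we can sample from $\mu$ and evaluate distances, and let $0<\e\le\frac12$.
Each of the following can be computed with probability at least $0.99$, for homology up to degree $j$.
\begin{enumerate}
\item[(i)] A finite bifiltered complex whose homology is $\kappa^2$-interleaved with $\HH(\mu)$ above $2m_0$, in time $\exp(O((j+1)\,\e^{-2}\log^2\frac1{m_0\e}))$.
\item[(ii)] If $\mu$ is $\Lambda$-regular at $m\le\frac12$, a diagram within $\e$ of $\Dgm{\mu,m}$ for $\dbl$, in time $\exp(O((j+1)\,\e^{-2}\log^2\frac\Lambda{m\e}))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), draw a sample as in Theorem~\ref{thm:main}, with $n$ polynomial in $1/(m_0\e)$.
Run Theorem~\ref{thm:algo} for the masses $1,\kappa^{-1},\kappa^{-2},\dots$, stopping at the first one below $m_0$.
Let $A$ be the union of the outputs.
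Every interval $[m/\kappa,m]$ with $m\in[m_0,1]$ contains one of these masses.
By Lemma~\ref{lem:subst}(ii), the homology of $R_\alpha(A\cap K_m(\mu_n))$ is $\kappa$-interleaved with $\HH(\mu_n)$ above $m_0$, and we compose the two interleavings.
For (ii), apply Corollary~\ref{cor:fixed} with accuracy $\e/(148\Lambda^2)$ and Theorem~\ref{thm:algo} with accuracy $\e/4$.
\end{proof}

\section{Tightness}\label{sec:tight}

\paragraph{The number of samples\\}
Theorem~\ref{thm:main} is optimal up to logarithmic factors, already on the line.

\begin{proposition}
Let $m_0\le\frac14$ and $\e\le\frac15$.
Suppose that, for every measure $\mu$ on $[0,2]$, an estimator using $n$ samples returns with probability at least $\frac23$ a module that is $\kappa$-interleaved with $\HH(\mu)$ above $m_0$.
Then $n\ge1/(162\,m_0\e^2)$.
\end{proposition}

\begin{proof}
Put $m=p_1=2m_0$ and $p_2=m/\kappa^3\ge m_0$.
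Let $\mu_i$ have an atom of mass $p_i$ at $0$ and the rest of its mass uniform on $[1,2]$.
The complex $R_\alpha(\mu_1,m)$ contains $\delta_0$, so its maps to later complexes are nonzero in degree $0$.
Every measure of $K_{m/\kappa^2}(\mu_2)$ gives mass at most $1-\e$ to $0$ and has bounded density elsewhere, so its variance is bounded below.
Thus $R_{\kappa^2\alpha}(\mu_2,m/\kappa^2)$ is empty for small $\alpha$.

If one module were interleaved with both $\HH(\mu_1)$ and $\HH(\mu_2)$, the structure map of $\HH(\mu_1)$ from $(\alpha,m)$ to $(\kappa^4\alpha,m/\kappa^4)$ would factor through the homology of this empty complex.
So the estimator distinguishes $\mu_1^{\otimes n}$ from $\mu_2^{\otimes n}$, and their total variation distance is at least $\frac13$.
The Kullback--Leibler divergence of $\mu_2$ from $\mu_1$ is at most $(p_1-p_2)^2/(p_1(1-p_1))\le36\,m_0\e^2$.
Pinsker's inequality gives $36\,nm_0\e^2\ge\frac29$.
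\end{proof}

\paragraph{The factor $\sqrt2$\\}
One might hope to learn $\Dgm{\dm}$ itself within $1+\e$ in all normed spaces.
This is impossible even for the first birth time $\min\dm$, and even if the mass may be moved anywhere in $[m,1]$.

\begin{proposition}
Let $m\in\,]0,1]$, $1\le c<\sqrt2$ and $n\ge1$.
For $N$ large enough, no estimator using $n$ samples returns, for every measure $\mu$ on $\ell_\infty^N$ and with probability at least $\frac23$, a number in $[c^{-1}\min\dm,\ c\min d_{\mu,1}]$.
\end{proposition}

\begin{proof}
Choose an integer $r$ with $(1-2^{-r}/m)^{1/2}>c^2/2$, and take $N>3n^2r^2$.
Let $\mu$ be the law of a vector $X$ whose support is a uniformly random set of $r$ coordinates, and whose nonzero entries are independent random signs.
For $\sigma\in\{\pm1\}^N$, define $\mu_\sigma$ in the same way but with the signs taken from $\sigma$.

The point $\sigma/2$ is at distance $\frac12$ from all of $\Supp{\mu_\sigma}$, so $\min d_{\mu_\sigma,1}\le\frac12$.
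On the other hand, $\norm{x-X}_\infty<1$ forces $x_iX_i>0$ on the support of $X$.
Under $\mu$, this has probability at most $2^{-r}$ for any $x$.
Hence $\min\dm\ge(1-2^{-r}/m)^{1/2}$, and no output is valid for both $\mu$ and some $\mu_\sigma$.

The $n$ supports are pairwise disjoint except with probability at most $n^2r^2/N<\frac13$.
When they are, a sample from $\mu_\sigma$ with uniformly random $\sigma$ has the same law as a sample from $\mu$.
So the estimator cannot succeed with probability $\frac23$ in both cases.
\end{proof}

Together with Theorems~\ref{thm:dtm} and~\ref{thm:main}, this shows that $\sqrt2$ is the exact threshold for dimension-free estimation of the distance-to-measure diagram in normed spaces.

\paragraph{The running time\\}
We use a theorem of Braverman, Ko, Rubinstein and Weinstein~\cite{BKRW}.
Under the Exponential Time Hypothesis (ETH), there is $\gamma>0$ such that deterministic time $n^{\tilde\Omega(\log n)}$ is needed to distinguish $n$-vertex graphs with a $k$-clique from those in which every $k$-vertex subgraph has density at most $1-\gamma$.

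\begin{proposition}
Under ETH, there is $\e>0$ such that computing the degree-$0$ part of $\Dgm{\mu_P,m}$ within $\e$ for $\dbl$, given an $n$-point metric space $P$ and $m\ge1/n$, takes deterministic time $n^{\tilde\Omega(\log n)}$.
\end{proposition}

\begin{proof}
Give the vertex set $P$ of a graph the metric equal to $1$ on edges and $2$ on non-edges, and put $m=k/n$.
The unique infinite bar in degree $0$ is born at the minimum of $D(\nu,\nu)$ over $K_m(\mu_P)$.
The function $D(\nu,\nu)^2$ is concave along any transfer of mass between two points.
So the minimum is attained by a measure that is uniform on $k$ points.
If these span a subgraph of density $\rho$, then $2D(\nu,\nu)^2=(1-1/k)(4-3\rho)$.
The birth times in the two cases differ by a factor of at least $\sqrt{1+3\gamma}$.
\end{proof}

Thus the exponent $\log n$ in Theorem~\ref{thm:algo} is nearly optimal for small constant $\e$.

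\section{Conclusion}

The persistence diagram of the distance to a measure is, in Euclidean space, the diagram of a Rips filtration on submeasures.
That filtration makes sense in every metric space, and it can be learned to relative accuracy $\e$ from $\tilde O(1/(m\e^2))$ samples.
The cost of robust persistent homology is then governed by the mass parameter and the accuracy alone.

Two questions remain.
We do not know the exact power of the logarithm in the sample size.
Also, the algorithm of Section~\ref{sec:algo} is a worst-case construction that we have not implemented.
It would be useful to select the vertex set adaptively, so that it is small on the data met in practice.

\end{document}
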